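\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{Lemma}{Lemma}
\newcommand{\bpr}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\q}{/\!\!/}

\title{Linear group-subgroup pairs with the same invariants:\\ beyond the orthogonal case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Solomon classified the maximal pairs $H\subset G$ of connected semisimple orthogonal groups with the same invariants. We extend the classification to every module in which the summands involving $\C^n$ for $SL_n$ ($n\ge3$), $\Lambda^2\C^{2n+1}$, or a central character occur together with their duals. All other summands are arbitrary. In two situations we find all connected reductive subgroups with the same invariants, maximal or not: for self-dual modules of reductive groups, and for arbitrary modules of semisimple groups with no factor $SL_n$, $n\ge 3$. The result also corrects the orthogonal list.
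\end{abstract}

\section{Introduction}

\subsection{Setting the problem}
Let $H\subset G\subset GL(V)$ be connected complex reductive groups. Following Solomon \cite{Sol1,Sol2}, we call the triple $(H,G,V)$ {\it exceptional} if $\C(V)^H=\C(V)^G$. For finite groups this equality would force $H=G$. For connected groups it does not, and one asks for all the cases in which it holds.

The triple $(H,GL(V),V)$ is exceptional exactly when $H$ has an open orbit. So the unrestricted problem contains the classification of reducible prehomogeneous vector spaces. That classification is open, and we do not solve it. We solve the problem away from three kinds of summands.

Up to a finite cover, $G$ is a product of a torus $Z$ and simple factors. A factor {\it of type A} will always mean $SL_n$ with $n\ge3$. A simple $G$-module has the form
\begin{equation}\label{E}
E=\chi\otimes E_1\otimes\dots\otimes E_s,
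\end{equation}
where $\chi$ is a character of $Z$ and the $E_j$ are nontrivial simple modules of distinct simple factors.

\begin{dfn}
The module $E$ is {\rm thin} if $\chi\neq1$, or if some $E_j$ is, up to duality, the module $\C^n$ of $SL_n$ $(n\ge3)$ or the module $\Lambda^2\C^{2n+1}$ of $SL_{2n+1}$.

A module $V$ is {\rm balanced} if $V^\theta\cong V$ for some automorphism $\theta$ of $\g$, with $\theta^2=1$, that preserves every simple ideal, equals $-1$ on the center, and is outer on every factor of type A.

A module is {\rm admissible} if the sum of its thin simple summands is balanced.
\end{dfn}

Self-dual modules are balanced, with $\theta$ a Chevalley involution. This covers orthogonal modules, symplectic modules and their sums. If $G$ is semisimple with no factor of type A, every module is balanced, with $\theta=1$. Balanced modules are admissible. So is the sum of a balanced module and any simple modules that are not thin.

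\subsection{Background}
Solomon treated irreducible $H$ and $G$ in \cite{Sol1}. The closest earlier result is the main theorem of \cite{Sol2}, where $H$ and $G$ are semisimple and orthogonal, and $H$ is maximal. For groups with a center, \cite{Sol2} reduces the question to whether a central torus acts trivially on the invariants of $G'$.

Schwarz studied the group of linear maps preserving all invariants \cite{Sch2}, and the group preserving one orbit of a simple or irreducible group \cite{Sch3}. Garibaldi and Guralnick \cite{GG} studied stabilizers of single polynomials invariant under irreducible simple groups.

Like \cite{Sol2} and \cite{Sch3}, we rely on Onishchik's factorization theorem \cite{Oni}. The trees below extend those of Yakimova, whose criterion for the orthogonal case is quoted in \cite{Sol2}. Our treatment of the center combines the trace inequality of \cite{AVE} with an observation on Schwarz's tables \cite{Sch1} that is recorded in \cite{DMS}.

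\subsection{Geometric meaning}
By Rosenlicht's theorem, $(H,G,V)$ is exceptional if and only if the generic orbits of $H$ and $G$ have the same dimension. Equivalently, $\g=\h+\g_v$ for generic $v\in V$. In particular, a factorization $G=HG_*$, where $G_*$ is the generic stabilizer, gives an exceptional triple. Two connected compact linear groups $H\subset G$ have the same orbits exactly when their complexifications form an exceptional triple.

\subsection{Main results}
The word {\it maximal} means maximal among proper connected reductive subgroups. A maximal subgroup $H$ that does not contain the commutator subgroup $G'$ contains $Z$. By Goursat's lemma it is of one of two kinds.
\begin{itemize}
\item {\it Straight}: $H=H_1\times F\subset G=K\times F$, with $K$ simple and $H_1$ maximal in $K$.
\item {\it Diagonal}: $H=K\times F\subset G=K_1\times K_2\times F$, with $K_1=K_2=K$ simple and $K$ embedded diagonally.
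\end{itemize}
For a simple factor $K$, let $V_K$ be the sum of the nontrivial simple $K$-submodules of $V$.

A {\it tree group} is a linear group built from a finite rooted tree. Each vertex carries a group and each edge carries a module. The product of the groups acts on the sum of the modules. The root, and every vertex that has children, carries some $\Sp_{2n}$, $n\ge1$, where $\Sp_2=SL_2$. An edge from $\Sp_{2n}$ to a child is one of:
\begin{enumerate}
\item[(a)] $\C^{2n}\otimes\C^{2m}$, the child being $\Sp_{2m}$;
\item[(b)] $\Lambda^2_0\C^{2n}$ with $n\ge2$, the child being the trivial group;
\item[(c)] $\C^2\otimes\C^{16}$ with $n=1$, the child being $\Spin_{10}$.
\end{enumerate}
We require that a vertex $\Sp_{2n}$ with $n\ge2$ has at most one child. If this child is $\Sp_{2m}$ with $m\ge2$, it must be a leaf. A factor $K$ of $G$ is a {\it root} if the linear group $(G,V)$ is the direct sum of a tree group with root $K$ and another linear group, possibly trivial.

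\begin{thm}\label{main}
Let $V$ be an admissible module of a connected reductive group $G\subset GL(V)$, and let $H$ be a maximal subgroup not containing $G'$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(H,G,V)$ is exceptional;
\item[(ii)] $\C[V]^H=\C[V]^G$;
\item[(iii)] up to isomorphism, the triple is one of {\bf S1--S10}, {\bf D1--D6}.
\end{enumerate}
\end{thm}

In the tables, the group $F$ and its action are restricted only by the conditions shown.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\multicolumn{4}{l}{\bf Straight triples.}\\ \hline
&$K$&$V_K$&$H_1$\\ \hline
\bf S1&$SO_{2n}$, $n\ge4$&$\C^{2n}$&$GL_n$; $\Sp_n\cdot SL_2$ ($n$ even); $\Spin_9$ ($n=8$)\\
\bf S2&$SO_8$&$t\C^8$, $t\le3$&$\Spin_7$\\
\bf S3&$SO_7$&$t\C^7$, $t\le2$&$G_2$\\
\bf S4&$\Spin_7$&$\C^8$&$\Spin_6$; $\Spin_5\cdot\Spin_2$\\
\bf S5&$\Spin_{12}$&$\C^{32}$&$\Spin_{11}$\\
\bf S6&$SL_{2n}$, $n\ge2$&$\C^{2n}\oplus\C^{2n*}$&$\Sp_{2n}$\\
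\bf S7&$SL_{2n}$, $n\ge2$&$\Lambda^2\C^{2n}$&$GL_{2n-1}$\\
\bf S8&$\Sp_{2n}$, $n\ge2$&$\C^{2n}$&$\Sp_{2a}\times\Sp_{2n-2a}$, $0<a<n$\\
\bf S9&$\Spin_{10}$&$\C^{16}$&$GL_5$\\
\bf S10&$SL_2$&$K$ is a root&a maximal torus\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|l|l|l|l|}
\multicolumn{4}{l}{\bf Diagonal triples.}\\ \hline
&$K$&$V_{K_1}$&$V_{K_2}$\\ \hline
\bf D1&$SL_{2n}$, $n\ge2$&$\C^{2n}\oplus\C^{2n*}$&$\Lambda^2\C^{2n}$\\
\bf D2&$\Spin_7$&$t\C^7$, $t\le2$&$\C^8$\\
\bf D3&$\Spin_8$&$t\C^8$, $t\le3$&a half-spin module\\
\bf D4&$\Spin_{12}$&$\C^{12}$&$\C^{32}$\\
\bf D5&$\Sp_{2n}$, $n\ge2$&$\C^{2n}$&$K_2$ is a root\\
\bf D6&$SL_2$&$K_1$ is a root&$K_2$ is not in the tree of $K_1$\\ \hline
\end{tabular}
\end{center}

The orthogonal semisimple entries are essentially those of \cite{Sol2}, and {\bf S5} appears in \cite{Sol1}. The list in the arXiv version of \cite{Sol2} needs two corrections. It omits the orthogonal triple $(\Spin_6,\Spin_7,\C^8)$ of {\bf S4}. Its diagram {\bf T4}, our {\bf D4}, is exceptional but not orthogonal, because $\C^{32}$ is symplectic.

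None of the three kinds of thin summands can be left unrestricted. If $U$ is a thin module of a simple group $K$, then $K$ has an open orbit on $U\oplus U$. So $(K,K\times K,U\oplus U)$ is exceptional, and it is not in the tables. The same is true of the diagonal torus in $GL_2$ acting on $\C^2$.

We turn to subgroups containing $G'$. The {\it index} $l_K(V)$ of a simple factor $K$ is defined by $\tr_Vx^2=l_K(V)\tr(\ad x)^2$ for $x$ in the Lie algebra of $K$. Suppose that $G=K\times F$, that $l_K(V)<1$, and that $\C[V]^K$ is a polynomial algebra. Then $V\q K$ is an $F$-module, dual to a space of free generators. We call the passage from $(G,V)$ to $(F,V\q K)$ a {\it contraction}. A {\it core} of $V$ is a module $\bar V$ obtained by a sequence of contractions, possibly empty, on which all remaining simple factors have index at least $1$. The torus $Z$ acts on $\bar V$.

\begin{thm}\label{center}
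(i) In a balanced module every factor of index less than $1$ can be contracted, and the result is balanced. In particular, a balanced module has a core.

(ii) Let $\bar V$ be a core of $V$, and let $H=Z_H\times G'$ for a subtorus $Z_H\subset Z$. Then $(H,G,V)$ is exceptional if and only if $Z_H$ and $Z$ have the same image in $GL(\bar V)$.
\end{thm}

For example, let $GL_n$ act on $k(\C^n\oplus\C^{n*})$, so that $SL_n$ has index $k/n$. For $k<n$ the core is a trivial module, and $SL_n$ has the same invariants as $GL_n$. For $k\ge n$ the module is its own core, and the invariants differ.

\begin{thm}\label{all}
Let $V$ be a balanced $G$-module, and let $H\subset G$ be any connected reductive subgroup. Then $(H,G,V)$ is exceptional if and only if $H$ is reached from $G$ by a chain of subgroups in which each step is one of {\bf S1--S10}, {\bf D1--D6}, or an exceptional step of Theorem~\ref{center}(ii).
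\end{thm}

Applied to orthogonal modules, Theorem~\ref{all} gives all pairs $H\subset G$ of connected compact linear groups with the same orbits. We do not claim Theorems~\ref{center}(i) and~\ref{all} for admissible modules that are not balanced.

\section{Notation and agreements}
Groups are taken up to finite covers, and $A^0$ is the identity component of $A$. We write $G_*(V)$ for the generic stabilizer, and in tables we give its identity component. A simple group is never abelian. We use the identifications $SO_5=\Sp_4$ and $SO_6=SL_4$. In the proofs, modules need not be faithful.

The symbols $\C^{16}$, $\C^{32}$, $\C^{64}$ denote half-spin modules of $\Spin_{10}$, $\Spin_{12}$, $\Spin_{14}$. The module $\Lambda_0^2\C^{2n}$ is the nontrivial summand of $\Lambda^2\C^{2n}$ for $\Sp_{2n}$. The subgroup $\Sp_2^n\subset\Sp_{2n}$ is the stabilizer of $n$ mutually orthogonal planes. An action is {\it stable} if its generic orbits are closed.

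When a simple factor $K$ is fixed, we write $G=K\times F$ and put
\[
\A_K=\A_K(V)=\C[V]^F,\qquad A_v=\text{the projection of $G_v$ to $K$}.
\]

Fix a maximal compact subgroup of $G$ and an invariant Hermitian product on $V$. Define $\mu(v)\in\g^*$ by $\mu(v)(x)=\langle xv,v\rangle$. A vector is {\it critical} if $\mu(v)=0$. Any two invariant products differ by a $G$-automorphism of $V$. So we may take the summands of any given decomposition to be orthogonal, and then a sum of critical vectors from different summands is critical.

\section{Where is the difficulty}
A simple factor can act on many summands, each time together with different factors, so $G_*(V)$ cannot be read from tables. Without orthogonality there is a second problem: $G_*(V)$ need not be reductive, and $H$ need not be transitive on generic $G$-orbits.

We therefore work with closed orbits, chosen so that their stabilizers are easy to bound. The link with invariants is the following notion. Two $K$-algebras are {\it disjoint} if there is no nontrivial simple $K$-module $N$ such that $N$ occurs in one and $N^*$ occurs in the other.

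\begin{Lemma}\label{disj}
Suppose $\C[V]^H=\C[V]^G$. If $H$ is straight, then $\A_K$ and $\C[K/H_1]$ are disjoint. If $H$ is diagonal, then $\A_{K_1}$ and $\A_{K_2}$ are disjoint.
\end{Lemma}
\bpr In the straight case no nontrivial simple submodule of $\A_K$ has a nonzero $H_1$-fixed vector. Now apply Frobenius reciprocity.

In the diagonal case, let $N\subset\A_{K_1}$ and $N^*\subset\A_{K_2}$ with $N$ nontrivial. Multiplication maps the simple $K_1\times K_2$-module $N\otimes N^*$ nontrivially, hence injectively, into $\C[V]$. The image contains an $H$-invariant that is not $G$-invariant.\qed

\subsection{Blocks}
A thin module $E$ is never isomorphic to $E^\theta$. Hence an admissible module is a direct sum of {\it blocks} of two kinds: {\it singles}, which are simple modules that are not thin, and {\it doubles} $E\oplus E^\theta$ with $E$ thin.

A block is {\it null} if only one factor acts on it, and it is $\C^{2n}$ for $\Sp_{2n}$ ($n\ge1$) or $\C^{16}$ for $\Spin_{10}$. The group has an open orbit on a null block.

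\section{Preliminaries}
We use the following known results; see \cite{PV} for the first three.

\begin{enumerate}
\item[(P1)] A generic stabilizer exists, and it is conjugate to a subgroup of the stabilizer of any closed orbit. The latter is reductive.
\item[(P2)] (Kempf--Ness) An orbit is closed if and only if it contains a critical vector. So the critical vectors of a stable module are Zariski dense, since their closure is invariant under the compact form and hence under $G$.
\item[(P3)] (Popov) A module of a semisimple group is stable if and only if its generic stabilizer is reductive.
\item[(P4)] (Luna \cite{Lun}) If $A$ and $B$ are reductive subgroups of a reductive group $K$, then $A$ acts stably on $K/B$.
\item[(P5)] (\cite{AVE}) If all simple factors of a semisimple group have index greater than $1$, the generic stabilizer is finite. The particular indices and generic stabilizers quoted below are from \cite{AVE,Ela1,Ela2,SK}.
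\item[(P6)] Let $R$ be a module of index less than $1$ for a simple group $K$, self-dual if $K$ is of type A. Then $\C[R]^K$ is a polynomial algebra. Indeed, all such $R$ occur in Schwarz's list of coregular modules \cite{Sch1}; compare \cite[Section 2.1]{DMS}.
\end{enumerate}

\begin{Lemma}\label{closed}
(a) If $v$ is critical, then $\C[K/A_v]$ is a quotient of $\A_K$. So it is disjoint from every algebra from which $\A_K$ is disjoint.

(b) If $A,B\subset K$ are reductive and $\C[K/A]$, $\C[K/B]$ are disjoint, then $K=A^0B^0$.
\end{Lemma}
\bpr (a) Restrict $F$-invariants to the closed orbit $Gv$.

(b) The group $A$, and hence $A^0$, has only constant invariants on $K/B$. By (P4) it is transitive there.\qed

The next lemma is the argument of \cite{AVE}, with the center retained.

\begin{Lemma}\label{index}
Let $v\in V$ be generic.

(a) If $G$ is simple and $G_v$ contains a simple subgroup, then $l_G(V)<1$.

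(b) If $l_K(V)\ge1$ for all simple factors $K$, then the projection of $\g_v$ to the center $\z$ acts trivially on $V$.
\end{Lemma}
\bpr The orbits near $v$ have equal dimensions, so $\g_v$ acts trivially on $V/\g v$. Let $x=z+\sum x_K$ be the derivative of a homomorphism $\C^*\to G_v$, with $z\in\z$. All eigenvalues involved are rational. From $\tr_Vx^2=\tr_{\g/\g_v}(\ad x)^2$ we get
\[
\tr_Vz^2+\sum_K\bigl(l_K(V)-1\bigr)\tr(\ad x_K)^2=-\tr_{\g_v}(\ad x)^2\le0 .
\]
For (a), take $x\ne0$ in the simple subgroup. The right side is then negative.

In (b) we obtain that $z$ acts trivially. Such $z$ span the projection of $\g_v$, because $G_v^0$ and its maximal torus have the same image in $Z$.\qed

Call an orthonormal pair $e,f$ in a $K$-module {\it neutral} if $\mu(e)+\mu(f)=0$.

\begin{Lemma}\label{pairs}
Let $U$ be a nontrivial simple module of a simple group $K$, and assume that $U$ is not thin.

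(a) $U$ is stable unless it is null.

(b) The scalar multiples of neutral pairs are Zariski dense in $U\oplus U$.
\end{Lemma}
\bpr (a) By \cite{Ela1}, the simple modules with nonreductive generic stabilizer are the thin ones and the null ones. Apply (P3).

(b) These multiples are the critical vectors of $K\times SL_2$ on $U\otimes\C^2$, so we must show that this module is stable. If $U$ is self-dual, then $SO(U)\times SL_2$ or $\Sp(U)\times SL_2$ acts stably, and (P4) applies.

Otherwise both indices exceed $1$, unless $U$ or $U^*$ is $\Lambda^2\C^{2n}$ ($n\ge3$), $\C^{16}$, or the module $\C^{27}$ of $E_6$. In these three cases the generic stabilizers are $SL_2^n$, $G_2\times SL_2$ and $\Spin_8$. Now use (P5) and (P3).\qed

\section{Outlines}

\subsection{Proof of Theorem~\ref{center}}
(i) A balanced module is self-dual over every factor of type A. So (P6) allows the contraction of any factor $K$ of index less than $1$. Choose $\tau\in GL(V)$ with $\tau x\tau^{-1}=\theta(x)$ for $x\in\g$. It normalizes $K$, so it acts on $\mathfrak m/\mathfrak m^2$, where $\mathfrak m\subset\C[V]^K$ is the ideal of invariants vanishing at $0$. Hence $V\q K\cong(\mathfrak m/\mathfrak m^2)^*$ is a balanced $F$-module.

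(ii) Since $K$ has no nontrivial characters, $\C(V)^K=\C(V\q K)$. So contractions change neither field of invariants, and we may assume $V=\bar V$. If the images of $Z_H$ and $Z$ agree, so do those of $H$ and $G$. Conversely, project the equality $\g=\h+\g_v$ to $\z$ and apply Lemma~\ref{index}(b).\qed

\subsection{Outlines of the proof of Theorem~\ref{main}}
Clearly (i) implies (ii). The other implications are Theorems~\ref{straight} and~\ref{diagonal} below. Both use Theorem~\ref{trees}.

\begin{thm}\label{trees}
Let $K=\Sp_{2n}$, $n\ge1$, be a factor of $G$.

(i) If $V$ is admissible and $\A_K$ contains no $S^d\C^{2n}$ with $d>0$, then $K$ is a root.

(ii) If $K$ is a root, the projection of $G_*(V)$ to $K$ contains a conjugate of $\Sp_2^n$.
\end{thm}

\begin{thm}\label{straight}
If $V$ is admissible, $H$ is straight and $\C[V]^H=\C[V]^G$, then the triple is one of {\bf S1--S10}. These triples are exceptional, whether or not $V$ is admissible.
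\end{thm}

\begin{thm}\label{diagonal}
If $V$ is admissible, $H$ is diagonal and $\C[V]^H=\C[V]^G$, then the triple is one of {\bf D1--D6}. These triples are exceptional, whether or not $V$ is admissible.
\end{thm}

The main step is Proposition~\ref{key}. It determines $V_K$ from the projections $A_v$, whatever the other factors of $G$ may be. Theorem~\ref{all} is proved in the last section.

\section{Factorizations}\label{fact}
Onishchik's theorem \cite{Oni} (see also \cite[Section 4]{Sch3}) says the following. Let $K$ be simple, and let $K=AB$ with $A$ and $B$ proper connected reductive subgroups. Then each of $A$, $B$ has exactly one simple factor of rank at least $2$. These factors $L$, $L'$ satisfy $K=LL'$. Up to order and automorphisms, they are given by Table O, and every entry of the table is a factorization. Replacing a factor by a conjugate preserves a factorization.

\begin{center}\small
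\begin{tabular}{|l|l|l|}
\multicolumn{3}{l}{\bf Table O.}\\ \hline
$K$&$L$&$L'$\\ \hline
$SL_{2n}$, $n\ge2$&$\Sp_{2n}$&$SL_{2n-1}$\\
$SO_7$&$G_2$&$SO_6$; $SO_5$\\
$SO_{2n}$, $n\ge4$&$SO_{2n-1}$&$SL_n$; $\Sp_n$ ($n$ even); $\Spin_7$ ($n=4$); $\Spin_9$ ($n=8$)\\ \hline
\end{tabular}
\end{center}

By triality, the last line includes $SO_8=\Spin_7\cdot SO_{8-t}$ for $t\le3$.

Let $K$ be simple of rank at least $2$. We call a subgroup of $K$ {\it large} if it is $K$ itself, or one of the groups $L$, $L'$ of a factorization.

\begin{Lemma}\label{table}
Let $R\ne0$ be an admissible $K$-module without trivial summands. If $K_*(R)$ contains a large subgroup, then $R$ is in Table L, up to an automorphism of $K$.
\end{Lemma}

\begin{center}\small
\begin{tabular}{|l|l|l|}
\multicolumn{3}{l}{\bf Table L.}\\ \hline
$K$&$R$&$K_*(R)$\\ \hline
$SL_{2n}$, $n\ge2$&$\C^{2n}\oplus\C^{2n*}$&$SL_{2n-1}$\\
$SL_{2n}$, $n\ge2$&$\Lambda^2\C^{2n}$&$\Sp_{2n}$\\
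$\Spin_7$&$t\C^7$, $t\le2$&$SO_{7-t}$\\
$\Spin_7$&$\C^8$&$G_2$\\
$\Spin_8$&$t\C^8$, $t\le3$&$SO_{8-t}$\\
$\Spin_{2n}$, $n\ge5$&$\C^{2n}$&$SO_{2n-1}$\\
$\Spin_{12}$&$\C^{32}$&$SL_6$\\ \hline
\end{tabular}
\end{center}

\bpr Since $K_*(R)\ne K$, the group $K$ occurs in Table O. By Lemma~\ref{index}(a), $R$ has index less than $1$. If $R$ is not in Table L, then up to an automorphism it contains one of the modules below. Generic stabilizers are given in brackets, and a prime denotes another module of the same dimension.

\smallskip\noindent
$SL_{2n}$: $S^2\C^{2n}$ $[SO_{2n}]$; $\Lambda^3\C^6$ $[SL_3^2]$; $\Lambda^3\C^8$ $[SL_3]$; $2(\C^{2n}\oplus\C^{2n*})$ $[SL_{2n-2}]$; $\C^{2n}\oplus\C^{2n*}\oplus\Lambda^2\C^{2n}$ $[\Sp_{2n-2}]$; $2\Lambda^2\C^{2n}$ or $\Lambda^2\C^{2n}\oplus\Lambda^2\C^{2n*}$ $[SL_2^n]$.

\smallskip\noindent
$\Spin_7$: $3\C^7$ $[SO_4]$; $\C^7\oplus\C^8$ or $2\C^8$ $[SL_3]$.

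\smallskip\noindent
$\Spin_8$: $4\C^8$ $[SO_4]$; $\C^8\oplus(\C^8)'$ $[G_2]$.

\smallskip\noindent
$\Spin_{2n}$, $n\ge5$: $2\C^{2n}$ $[SO_{2n-2}]$; $\C^{16}$ $[\Spin_7\ltimes\C^8]$; $\C^{64}$ $[G_2^2]$; $\C^{12}\oplus\C^{32}$ $[SL_5]$; $2\C^{32}$ $[SL_2^3]$; $\C^{32}\oplus(\C^{32})'$ $[SL_2^2]$.

\smallskip\noindent
None of these stabilizers contains a large subgroup.\qed

\section{Closed orbits}
Fix a simple factor $K$.

\begin{dfn}
A $K$-module $R$ is {\rm tested} by $V$ if, for every $r$ in a Zariski dense subset of $R$, there is a critical $v\in V$ such that each simple subgroup of $A_v$ of rank at least $2$ fixes $r$.
\end{dfn}

If $V_1$ tests $R_1$ and $V_2$ tests $R_2$, then $V_1\oplus V_2$ tests $R_1\oplus R_2$. By (P2), a stable module on which only $K$ acts tests itself. We will often use that a simple group of rank at least $2$ acts trivially on any invariant line or plane.

\begin{Lemma}\label{blocks}
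Let $B$ be a block that is not null.

(a) $B$ has a critical vector whose components in the simple summands are all nonzero.

(b) Suppose that $K$ acts nontrivially on $B$. Write the simple summands of $B$ as $U\otimes W$, with $U$ a $K$-module and $W$ an $F$-module. Then $B$ tests the sum, over these summands, of $\min(2,\dim W)$ copies of $U$.

(c) If moreover $K=\Sp_{2n}$ and $F$ acts nontrivially on $B$, then for every neutral pair in $U$ there is a critical $v\in B$ such that $A_v$ preserves the span of the pair.
\end{Lemma}

\bpr Let $B=E$ or $B=E\oplus E^\theta$, with $E$ as in \eqref{E}. Let $u\mapsto\bar u$ be the antilinear isomorphism of a module onto its dual given by the Hermitian product. Then $\mu(\bar u)=-\mu(u)$. The vectors $(r,\bar r)$ form a real form of $R\oplus R^*$, so they are Zariski dense. In a double we will take two components of equal length, so that the central part of $\mu$ vanishes.

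{\it Case $s=0$.} Take $1$ or $(1,1)$.

{\it Case $s=1$.} Put $U=E_1$. A single is stable by Lemma~\ref{pairs}(a). For a double there are three possibilities.
\begin{itemize}
\item If the factor is not of type A and $U^\theta\cong U$, take a neutral pair $(e,f)$.
\item Otherwise, if $U^\theta\cong U^*$, take $(u,\bar u)$ with $u\ne0$ arbitrary. This covers type A.
\item In the remaining case the factor is $\Spin_{4k}$, so $U$ and $U^\theta$ are stable. Take critical unit vectors in both.
\end{itemize}
Each time $A_v$ preserves the lines through the two components. Their multiples are dense in $U\oplus U^\theta$.

{\it Case $s\ge2$.} Choose an orthonormal pair $e_j,f_j$ in each $E_j$. If $B$ is a double and the $j$th factor is of type A, the pair is arbitrary. Otherwise $E_j$ is not thin, and we take any neutral pair. Put
\[
w=e_1\otimes\dots\otimes e_s+f_1\otimes\dots\otimes f_s .
\]
The cross terms in $\mu(w)$ vanish because $s\ge2$. So the component of $\mu(w)$ for the $j$th factor is $\mu(e_j)+\mu(f_j)$.

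For a single, $v=w$ is critical. For a double, form $w'\in E^\theta$ in the same way. Use the pair $\bar e_j,\bar f_j$ for factors of type A, and any neutral pair for the other factors. Then $v=w+w'$ is critical.

Let $K$ be the $j$th factor. The smallest subspace $P\subset E_j$ such that $w\in P\otimes W$ is the plane spanned by $e_j,f_j$. Hence $A_v$ preserves this plane, and likewise the corresponding plane for $w'$. The density required in (b) follows from Lemma~\ref{pairs}(b) and the remark on real forms.\qed

\begin{prop}\label{key}
Let $V$ be admissible, let $K$ have rank at least $2$, and let $V_K\ne0$. Suppose that $A_v$ contains a large subgroup for every critical $v$. Then one of the following holds:

(i) $V_K$ is a null block;

(ii) $V_K$ is in Table L, and there is a critical $v$ such that every large subgroup contained in $A_v$ is conjugate to a subgroup of $K_*(V_K)$.

In particular, if $A_v=K$ for all critical $v$, then $V_K$ is a null block.
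\end{prop}

\bpr Let $R$ be a nonzero tested admissible module without trivial summands. A dense set of points of $R$ have stabilizers containing a large subgroup, so the same holds for $K_*(R)$. Thus $R$ is in Table L. All the modules we test below are admissible, since thin $K$-summands arise only from doubles.

Suppose first that $V_K$ contains a null block. Then $K=\Sp_{2n}$ or $\Spin_{10}$, and the only entry of Table L for these groups is $\C^{10}$. By Lemma~\ref{blocks}(b), $F$ acts trivially on $V_K$, and every block of $V_K$ that is not null is $\C^{10}$. If $V_K$ has two blocks, it contains one of
\[
2\C^{2n},\qquad 2\C^{16},\qquad \C^{16}\oplus\C^{16*},\qquad \C^{16}\oplus\C^{10}.
\]
The generic stabilizers are $\Sp_{2n-2}$, $G_2$, $SL_4$ and $\Spin_7$. So these modules are stable, hence tested, but they are not in Table L. Thus (i) holds.

Now suppose that $V_K$ contains no null block. It suffices to prove that $V_K$ is tested, since (ii) then follows by taking $r$ generic. Let $R$ be the sum of the modules given by Lemma~\ref{blocks}(b). It is tested, and it has the same simple constituents as $V_K$. Either $R\cong V_K$, and we are done, or $R$ has a repeated constituent.

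In the latter case Table L shows that $V_K=U\otimes M$, where $U$ is the tautological module of $SO_7$ or $SO_8$ and $M$ is an admissible $F$-module. Put $d=\min(\dim M,4)$. We show that $dU$ is tested.

Call a subspace of $M$ {\it neutral} if it is spanned by vectors $m_i$ with $\sum\mu(m_i)=0$, where $\mu$ is taken for $F$. Sums of neutral subspaces are neutral. A null block of $M$ contains a neutral plane by Lemma~\ref{pairs}(b). Any other block contains a neutral line by Lemma~\ref{blocks}(a). The translates of this plane or line under the compact form span the block. So $M$ is spanned by neutral lines and planes.

There is a neutral subspace of dimension exactly $d$. If two neutral planes meet in $0$, take their sum. Otherwise start with a neutral plane, if there is one, and add neutral lines and planes one at a time. The dimension then grows by at most $1$ at each step.

The sum $\sum\mu(m_i)$ depends only on the Hermitian operator $\sum\langle\,\cdot\,,m_i\rangle m_i$. Diagonalizing this operator, we obtain nonzero orthogonal vectors $m_1,\dots,m_d$ with $\sum\mu(m_i)=0$. Let $u_1,\dots,u_d$ be any orthonormal vectors in the real form of $U$ preserved by the compact group. Then $\mu(u_i)=0$, so $v=\sum u_i\otimes m_i$ is critical.

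The group $A_v$ preserves the nondegenerate subspace spanned by the $u_i$. Since $SO_4$ has no simple subgroup of rank at least $2$, every such subgroup of $A_v$ fixes this subspace pointwise. Real frames are Zariski dense in $dU$, so $dU$ is tested. Table L gives $d\le3$. Hence $d=\dim M$, and $V_K$ is tested.\qed

\subsection{The null blocks}

\begin{Lemma}\label{sp}
A connected reductive subgroup $A\subset\Sp_{2n}$ has only constant invariants on $\C^{2n}$ if and only if $A=\prod\Sp_{2n_i}$ with $\sum n_i=n$. Such a group has an open orbit.
\end{Lemma}
\bpr The $A$-module $\C^{2n}$ is self-dual, hence a sum of blocks. If there are no nonconstant invariants, all blocks are null by Lemma~\ref{blocks}(a) and (P2). A block $\C^{16}$ would occur with its dual, which gives an invariant. So does a repeated block $\C^{2m}$. This proves the claim, and the converse is clear.\qed

\begin{Lemma}\label{spin}
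Let $K=\Spin_{10}$.

(a) The only proper connected reductive subgroup of $K$ without nonconstant invariants on $\C^{16}$ is $GL_5$, up to conjugacy. It has an open orbit.

(b) If $V$ is admissible and $\A_K$ is disjoint from $\C[\C^{16}]$, then $V_K=0$.
\end{Lemma}
\bpr (a) Let $A$ be such a subgroup. The quadratic covariant maps $\C^{16}$ onto the isotropic cone in $\C^{10}$. So $A$ preserves no proper nonzero nondegenerate subspace of $\C^{10}$. The only proper irreducible subgroup of $SO_{10}$ is the adjoint group of $\Sp_4$. It is semisimple of dimension $10<16$, so it has invariants. Hence $A$ is an irreducible subgroup of $GL_5$.

Over $SL_5$ we have $\C^{16}=\C\oplus\Lambda^2\C^5\oplus\C^{5*}$. The center of $GL_5$ acts with weights proportional to $-5,-1,3$. The group $SL_5$ fixes the first coordinate. Every other proper irreducible subgroup of $GL_5$ lies in $\C^*\cdot SO_5$. That group has semi-invariants of opposite signs, namely the first coordinate and the quadratic form on $\C^{5*}$, so it has an invariant. Thus $A=GL_5$.

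The group $SL_5$ is transitive on the bivectors of rank $4$. The stabilizer of one of them is $\Sp_4\ltimes\C^4$, and it has an open orbit on $\C^{5*}$. Hence $GL_5$ has an open orbit on $\C^{16}$.

(b) By Lemma~\ref{closed}(a) and part (a), every $A_v$ with $v$ critical contains a conjugate of $SL_5$, which is large. If $V_K\ne0$, Proposition~\ref{key} shows that $V_K$ is $\C^{10}$ or a half-spin module. It is then a single, so $F$ acts trivially on it and $\C[V_K]\subset\A_K$. But $\C^{10}$ occurs in both $\C[V_K]$ and $\C[\C^{16}]$.\qed

\section{Trees}
Here we prove Theorem~\ref{trees}.

\medskip\noindent{\bf Proof of (i).} We use induction on $\dim V$. The hypothesis says that $\A_K$ is disjoint from $\C[\C^{2n}]$, and it passes to submodules. By Lemmas~\ref{closed}(a) and~\ref{sp}, $A_v$ contains a conjugate of $\Sp_2^n$ for every critical $v$.

\medskip\noindent{\it Step 1. Every block on which $K$ acts is an edge of kind (a), (b) or (c).}
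Write the block as $U\otimes M$, with $U$ a simple $K$-module and $M$ a block of $F$. The nontrivial simple $K$-modules of index less than $1$ are $\C^{2n}$, $\Lambda_0^2\C^{2n}$ and, for $n=3$, $\Lambda^3_0\C^6$. Their indices are $\frac1{2n+2}$, $\frac{n-1}{n+1}$ and $\frac58$.

Let $M$ be trivial. Then $U\ne\C^{2n}$ by the hypothesis. So $U$ is stable and $K_*(U)\supset\Sp_2^n$. By Lemma~\ref{index}(a), $U$ is in the list above. The generic stabilizer of $\Lambda^3_0\C^6$ is $SL_3$, so $U=\Lambda^2_0\C^{2n}$.

Let $M$ be nontrivial. By Lemma~\ref{blocks}(c), the span of every neutral pair in $U$ is preserved by a conjugate of $\Sp_2^n$. For $n=1$ this gives $U=\C^2$. For $n\ge2$, some factor of $\Sp_2^n$ fixes the plane pointwise, so $2U$ has index less than $1$. Then $U=\C^{2n}$, or else $n=2$ and $U=\C^5$. The last case is impossible, because $\Sp_2^2=SO_4$ preserves no plane in $\C^5$.

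Now $\A_K\supset S^d\C^{2n}\otimes\C[M]_d^F$ for all $d$. So $M$ has only constant invariants, and it is null by Lemma~\ref{blocks}(a).

It remains to exclude $M=\C^{16}$ for $n\ge2$. The factors of $\Sp_4\times\Spin_{10}$ have indices $17/6$ and $1$ on $(\C^4\otimes\C^{16})\oplus\C^4$. Adjoin the scalars on the last summand and apply Lemma~\ref{index}(b). It follows that some polynomial invariant of $\Sp_4\times\Spin_{10}$ depends on the last summand.

By the first fundamental theorem, the restriction $\C[17\C^{2n}]^{\Sp_{2n}}\to\C[17\C^4]^{\Sp_4}$ is onto. It commutes with $\Spin_{10}$ and with those scalars. So such an invariant exists for every $n\ge2$. It provides a copy of some $S^d\C^{2n}$, $d>0$, in $\A_K$, a contradiction.

\medskip\noindent{\it Step 2. The neighbors of $K$.}
Let $E=\C^{2n}\otimes W$ be an edge joining $K$ to a factor $K'$, and write $V=E\oplus V'$. The module $V'$ is admissible, since $E$ is not thin.

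We claim that $\A_{K'}(V')$ is disjoint from $\C[W]$. Suppose that $N\subset\C[W]_d$ is nontrivial and $N^*\subset\A_{K'}(V')$. We have $S^d\C^{2n}\otimes N\subset\C[E]$. Pairing $N$ with $N^*$ gives a copy of $S^d\C^{2n}$ in $\A_K(V)$, a contradiction.

If $K'=\Spin_{10}$, it therefore acts trivially on $V'$, by Lemma~\ref{spin}(b). If $K'=\Sp_{2m}$, it is a root in $V'$, by induction.

\medskip\noindent{\it Step 3. There are no cycles.}
Suppose that $K$ belongs to the tree of $K'$ in $V'$. Then there is a cycle of distinct edges of kind (a) through $K$. Regard the elements of these edges as linear maps, and compose them around the cycle. This gives an $F$-invariant, $K$-equivariant map $V\to\operatorname{End}\C^{2n}$. Its image contains all operators of rank one. So its component in $\mathfrak{sp}_{2n}\cong S^2\C^{2n}$ is nonzero, a contradiction.

The tree of $K'$ is a direct summand of the linear group on $V'$, so no other edge at $K$ meets it. Thus $K$ is the root vertex of a tree that splits off from $(G,V)$.

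\medskip\noindent{\it Step 4. The conditions for $n\ge2$.}
An edge at a vertex $\Sp_{2k}$, $k\ge2$, gives a covariant with values in the operators on $\C^{2k}$ that are self-adjoint for the symplectic form. For kind (b) it is the element itself. For kind (a) it is $xx^*$, where $x\colon\C^{2m}\to\C^{2k}$. Up to adding scalars, its values include the orthogonal projection onto any nondegenerate plane.

Two such projections do not commute in general, and the commutator of two self-adjoint operators lies in $\mathfrak{sp}_{2k}$. So two edges at $K$ would give $S^2\C^{2n}\subset\A_K$. Hence $K$ has at most one child.

Suppose that this child is $\Sp_{2m}$ with $m\ge2$, joined to $K$ by $x\colon\C^{2m}\to\C^{2n}$. Suppose that it has a further edge, with covariant $C$. Let $C$ be the projection onto a plane $P_1$, plus a scalar. Let $x$ restrict to symplectic embeddings on $P_1$ and on an orthogonal plane $P_2$, and let it vanish on $(P_1\oplus P_2)^\perp$. Then
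\[
[xx^*,xCx^*]=[p_2,p_1],
\]
where $p_i$ is the projection onto $x(P_i)$. This is nonzero in general, so again $S^2\C^{2n}\subset\A_K$. Hence the child is a leaf.\qed

\noindent{\bf Proof of (ii).} We use induction on the tree. If $K$ has several children, then $n=1$ and the branches share only the factor $K$. If the stabilizer of each branch projects onto $K$, so does the stabilizer of their sum. So we may assume that $K$ has one child.

For kind (b) the generic stabilizer is $\Sp_2^n$. For kind (c) it is $G_2\times SL_2$, whereas that of $\Spin_{10}$ alone is $G_2$. So it projects onto $K$.

Consider kind (a), with child $K'=\Sp_{2m}$. Let $S\subset K'$ be the projection of the generic stabilizer of the subtree of $K'$. By induction $S\supset\Sp_2^m$.

If $m=1$ or $K'$ is a leaf, then $S=K'$. A generic $x\in\C^{2n}\otimes\C^{2m}$ is a sum of isomorphisms between $\min(n,m)$ pairs of nondegenerate planes, mutually orthogonal on each side. So the projection of its stabilizer to $K$ contains $\Sp_2^n$.

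Otherwise $n=1$. Over $K\times\Sp_2^m$ the edge is a sum of $m$ modules $\C^2\otimes\C^2$, whose second factors belong to different copies of $\Sp_2$. Its generic stabilizer projects onto $K$.\qed

\section{Straight pairs}
Here we prove Theorem~\ref{straight}. By Lemma~\ref{disj}, $\A_K$ is disjoint from $\C[K/H_1]$.

Let $K=SL_2$. Then $H_1$ is a maximal torus, so $\A_K$ contains no $S^{2d}\C^2$ with $d>0$. Squaring a highest weight vector shows that it contains no $S^d\C^2$ either. Theorem~\ref{trees}(i) gives {\bf S10}.

Let $K$ have rank at least $2$. By Lemma~\ref{closed}, $K=A_v^0H_1$ for every critical $v$. So $A_v$ contains a large subgroup $L$ with $K=LH_1$, and Proposition~\ref{key} applies.

If $V_K$ is a null block, then $H_1$ has only constant invariants on it. Lemmas~\ref{sp} and~\ref{spin}(a) give {\bf S8} and {\bf S9}.

Otherwise $V_K$ is in Table L and $K=K_*(V_K)H_1$. Being maximal, $H_1$ is the connected normalizer of its large factor. Comparing Tables L and O, we obtain {\bf S1--S7}.

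Conversely, in {\bf S1--S7} we have $K=H_1K_*(V_K)$. In {\bf S8} and {\bf S9}, $H_1$ has an open orbit on $V_K$. In both cases $\C(V)^{H_1}=\C(V)^K$, and we take $F$-invariants. In {\bf S10}, Theorem~\ref{trees}(ii) gives $G=FG_*$, so already $\C(V)^F=\C(V)^G$.\qed

\section{Diagonal pairs}
Here we prove Theorem~\ref{diagonal}. We now write $G=K_1\times K_2\times F$. By Lemma~\ref{disj}, $\A_{K_1}$ and $\A_{K_2}$ are disjoint.

Let $K=SL_2$. If these algebras contained $S^a\C^2$ and $S^b\C^2$ with $a,b>0$, both would contain $S^{ab}\C^2$. So one of the two factors, say $K_1$, is a root by Theorem~\ref{trees}(i). Suppose that $K_2$ is in its tree. Composition along the path from $K_2$ to $K_1$ gives an $F$-invariant, $K_1\times K_2$-equivariant map $V\to\operatorname{Hom}(\C^2,\C^2)$. Its trace is invariant under $H$ but not under $G$. Hence we have {\bf D6}.

Let $K$ have rank at least $2$, and suppose that one of the $V_{K_i}$, say $V_{K_1}$, is a null block. Then $\A_{K_2}$ is disjoint from $\C[V_{K_1}]$. Lemma~\ref{spin}(b) excludes $K=\Spin_{10}$. For $K=\Sp_{2n}$, Theorem~\ref{trees}(i) gives {\bf D5}.

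Suppose that neither is a null block. Let $A^i_v$ be the projection of $G_v$ to $K_i$. By Lemma~\ref{closed}, $K=(A^1_v)^0(A^2_w)^0$ for all critical $v$ and $w$. By the last assertion of Proposition~\ref{key}, for each $i$ some $A_v^i$ is a proper subgroup. Hence all the groups $A^1_v$ and $A^2_w$ contain large subgroups.

Now Proposition~\ref{key}(ii) applies to both factors. It shows that $V_{K_1}$ and $V_{K_2}$ are in Table L, and that
\begin{equation}\label{prod}
K=K_*(V_{K_1})\,K_*(V_{K_2}).
\end{equation}
Comparison with Table O gives {\bf D1--D4}.

Conversely, in {\bf D1--D4} the module $V_{K_2}$ is simple, so $K_1$ acts trivially on it. The generic stabilizer of $K_1\times K_2$ is therefore $K_*(V_{K_1})\times K_*(V_{K_2})$. By \eqref{prod}, this subgroup and the diagonal form a factorization of $K_1\times K_2$. So the triple is exceptional.

In {\bf D5}, write $V=\C^{2n}\oplus V'$. The groups $H$ and $G$ have the same image in $GL(V')$. By Theorem~\ref{trees}(ii), the generic stabilizer of $H$ on $V'$ has an open orbit on $\C^{2n}$. So the generic orbits of $H$ and $G$ have the same dimension.

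In {\bf D6}, the tree of $K_1$ is a direct summand that does not involve $K_2$. By Theorem~\ref{trees}(ii), $K_1$ acts trivially on $\C(V)^F$. Since $G=K_1H$, the triple is exceptional.\qed

This completes the proof of Theorem~\ref{main}.

\section{Arbitrary subgroups}
Here we prove Theorem~\ref{all}. A chain of exceptional steps gives an exceptional triple. Conversely, let $(H,G,V)$ be exceptional. Then all intermediate groups have the same invariants. So every maximal subgroup of $G$ containing $H$ is described by Theorem~\ref{main} or Theorem~\ref{center}.

We claim that $V$ remains balanced after every such step other than {\bf S9}. For a step containing $G'$ this is clear, since $\theta=-1$ on $\z$.

In the other steps, every simple constituent $U$ of $V_K$, or of $V_{K_1}$ and $V_{K_2}$, satisfies $U^\theta\cong U^*$. For factors of type A or $\Sp_{2n}$ this is automatic. For the other factors the module is isotypic and self-dual. Now define a new involution to be $\theta$ on $F$, and a Chevalley involution on $H_1$ or on the diagonal $K$. It twists $V$ into the restriction of $V^\theta\cong V$. This proves the claim.

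Descend from $G$ towards $H$ by steps other than {\bf S9} for as long as possible. If we reach $H$, we are done. This always happens for self-dual $V$, where {\bf S9} cannot occur. Otherwise we may assume that every maximal subgroup containing $H$ is of kind {\bf S9}. Then
\[
G=\Spin_{10}^m\times G_1,\qquad V=(\C^{16})^m\oplus V_1,
\]
where $V_1$ is a balanced $G_1$-module and $H$ projects onto $G_1$. By Lemma~\ref{spin}(a), $H$ projects onto $GL_5$ in each of the first $m$ factors.

Let $L\cong SL_5$ be the factor of $H$ that maps onto $SL_5$ in one of these copies of $GL_5$. Let $V'$ be the complement of the corresponding $\C^{16}$. Let $S$ be the image in this $GL_5$ of the generic stabilizer of $H$ on $V'$. Since the triple is exceptional, $S$ has an open orbit on $\C^{16}$.

If $L$ acted nontrivially on another $\C^{16}$, we would have $\dim S\le1+(25-16)<16$, which is impossible.

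Suppose that $L$ acts nontrivially on $V_1$, through a factor $SL_5$ of $G_1$. By Proposition~\ref{key}, some closed orbit in $V_1$ has a stabilizer whose projection to this factor is proper. By (P1), $S$ then lies in a proper reductive subgroup of $GL_5$. This contradicts Lemma~\ref{spin}(a).

So $L$ acts trivially on $V'$. It follows that $H$ contains $SL_5^m$, and hence the commutator subgroup of $GL_5^m\times G_1$. This last group is reached from $G$ by $m$ steps {\bf S9}. Its module $V$ has a core: each $SL_5$ has index $2/5$ and contracts $\C^{16}$ to a line, and $V_1$ has a core by Theorem~\ref{center}(i). Thus $H\subset GL_5^m\times G_1$ is a step of Theorem~\ref{center}(ii).\qed

\end{document}
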